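# A short proof of the invariance of the quantum hyperbolic bordism tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baseilhac and Benedetti attach a tensor to a 3-dimensional bordism with a framed tangle and a flat $PSL(2,\mathbb C)$-bundle, for every odd $N\ge1$. We give a short proof that the decorated triangulations they use exist, and that the tensor does not depend on them up to a $2N$-th root of unity. The proof uses no tetrahedral symmetry relations and no earlier result on charges, Hamiltonian triangulations or quantum dilogarithms.

## 1. Previous work and what is new

The theorem is [BB3, Theorem 4.3]; see [BB4] for a revised account. It extends Kashaev's state sums [K] and the invariants of closed manifolds in [BB1, BB2]. The known proof has four substantial ingredients:

1. the five-term identities for all branchings, derived from tetrahedral symmetry relations [BB2];
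2. Neumann's theory of flattenings and charges [N1, N2];
3. a calculus of Hamiltonian triangulations [BB1];
4. sequences of moves that realize each generator of Neumann's lattice [BB1, BB2].

For closed manifolds, Geer, Kashaev and Turaev [GKT] give a categorical treatment of related state sums, which still relies on these ingredients. McPhail-Snyder [M] gives a short proof of the basic pentagon identity with its exact phase. I know of no other proof of the theorem.

The proof below makes the following replacements.

* Ingredient 2 becomes two elementary lemmas (§3).
* Ingredient 4 becomes one shift of the summation variables (§4).
* Ingredient 1 becomes one pentagon identity and three one-line inversion formulas (§5). The effect of permuting the vertices of a tetrahedron is never computed.
* Ingredient 3 becomes the observation that a vertex off the link can be absorbed into it canonically (§6). The same argument removes the choices of branching and cocycle.

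Apart from standard PL topology, the outside inputs are the relative Alexander theorem, stated in §6, and for $N=1$ the analytic continuation and five-term identity of the Rogers dilogarithm.

Several ideas have precedents. Section 3 reproves parts of [N1]. Section 4 is a finite analogue of the gauge invariance in [AK]. The pentagon identity and the use of determinants in its proof go back to Baxter and to Faddeev and Kashaev [FK]. Reordering vertices by replacing them is familiar from Dijkgraaf–Witten theory. The fingers of §6 are relatives of the capped discs of [BB1] and the snakes of [KSS].

The printed statement in [BB3] needs some repairs to its definitions. They are listed after the theorem, and §7 shows what fails without them.

## 2. The theorem

### Triangulations

Let $\mathcal B$ be a bordism as in [BB3]. It is supported by a compact oriented 3-manifold $Y$, which we may take connected, with a non-empty framed tangle meeting every boundary component.

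Let $X$ be the tangle exterior. Write $\partial X=F\cup C$, where $F\subset\partial Y$ and $C$ consists of tori and annuli. Coning each component of $C$ to a point, called a *cusp*, gives a pseudomanifold $Z$. Its boundary consists of $F$ and two *cusp triangles* for each circle of $\partial F$. The marking of $\mathcal B$ gives $\partial Z$ a branched triangulation.

The framing gives three parallel copies $H=\lambda\cup\lambda'\cup\lambda''$ of the tangle, with $\lambda,\lambda'\subset C$. The ends of $H$ are the vertices of $F$. The manifold $X$ carries a flat $\mathbb{CP}^1$-bundle with a flat section over $C$ and a marked point over each vertex of $F$.

A *labelled triangulation* is a possibly singular branched triangulation of $Z$ that extends the one of $\partial Z$ and contains $H$ and the cusps as subcomplexes, together with a point $\xi_v$ of the fibre at each vertex. We require the following:

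* on $F$ and at the cusps, $\xi$ is given by the marked points and the section;
* the two ends of each edge have different points, compared by transport along the edge.

A vertex is *free* if it is neither a cusp nor on $H$. The triangulation is *Hamiltonian* if no vertex is free.

The *distinguished* triangulations of [BB3, Definition 4.1] give Hamiltonian ones, with $\xi=0$ at ordinary vertices and $\xi=\infty$ at cusps. They consist of a triangulation of $X$ and the cone on $C$, contain a standard prism triangulation of a collar of $F$, and restrict to doubled bands on $C$.

### Decorations

The branching orders the vertices $0,1,2,3$ of a tetrahedron and gives it an orientation sign $\epsilon=\pm1$. A triple $g=(g_0,g_1,g_2)$ is read as a function on its edges, with value $g_0$ on $01,23$, value $g_1$ on $12,03$, and value $g_2$ on $02,13$. The moduli are
$$w_0=\frac{(\xi_2-\xi_1)(\xi_3-\xi_0)}{(\xi_2-\xi_0)(\xi_3-\xi_1)},\qquad w_1=\frac1{1-w_0},\qquad w_2=-\frac1{w_0w_1}.$$

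Given a triple $g$ on every tetrahedron, let $S_g(e)$ be its sum around the edge $e$. Let $W(e)$ be the product of the $w^\epsilon$ around $e$. This product telescopes. It is $1$ on interior edges, and on $\partial Z$ it depends only on the marking. Fix numbers $L(e)$ with $e^{L(e)}=\pm W(e)$ on the boundary edges.

A *flattening* consists of integer triples $f$ such that $l_j=\log w_j+\pi if_j$ satisfies
$$l_0+l_1+l_2=0,\qquad S_{\epsilon l}=L\text{ on }\partial Z,\qquad S_{\epsilon l}=0\text{ elsewhere}.$$
A *charge* consists of integer triples $c$ with
$$c_0+c_1+c_2=1,\qquad S_c=1\text{ on }\partial Z,\qquad S_c=0\text{ on }H,\qquad S_c=2\text{ elsewhere}.$$
Note that $(-1)^{S_f}=e^{S_{\epsilon l}}/W$, so $S_f$ is even on interior edges.

### Weights

A path that crosses a tetrahedron between two different faces pivots about their common edge. The *parity* of $g=f$ or $c$ along such a path is the sum modulo 2 of $g$ over the pivots. The *turning* of $g=\epsilon l$ or $c$ along a simple curve in a cusp link is the signed sum of $g$ over the pivots, with $+$ for left turns and $-$ for right turns.

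Suppose the path crosses a triangulated ball, or the curve crosses a triangulated disc. Let $\theta$ denote the sums of $g$ within it at its boundary edges, or boundary vertices, and put $s=g_0+g_1+g_2$. The crossing contributes
$$\text{parity}=1+\sum(1+\theta),\qquad \text{turning}=s-\sum(s-\theta).\tag{1}$$
The first sum is over the edges crossed by a boundary path with the same ends. The second is over the boundary vertices on the left. These are the usual Gauss–Bonnet formulas: they hold for one simplex, and they add up because the interior sums are even, respectively $2s$. Hence, relative to endpoints, parity is a homotopy invariant and turning is an isotopy invariant.

We use paths that are closed or end on cusp triangles. Fix simple curves forming a basis of $H_1(C,\partial C)$. For such a curve $\gamma$, let $\mu(\gamma)$ be the signed product of the $w^\epsilon$ along it. This also telescopes and depends only on $\mathcal B$. For closed $\gamma$ it is the multiplier of the holonomy at the section. Define
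$$h_f,\ h_c=\text{parity of }f,\ c,\qquad k_c=\text{turning of }c,\qquad k_f=\frac{\text{turning of }\epsilon l-\log\mu}{\pi i}.$$
On arcs we add $1$ to all four numbers, so that $h_c$ vanishes on boundary-parallel arcs. By (1), the *weight* $(h_c,k_c)$ lies in
$$G=\{(h,k)\in H^1(X,F;\mathbb Z/2)\times H^1(\partial X,F;\mathbb Z):\ h|_{\partial X}\equiv k \bmod 2\}.$$

The *vertex sum* of a function on edges is its sum over the edge ends at a vertex. Let $O$ be the set of boundary edges with $e^L=+W$. Call $L$ *admissible* if its vertex sums vanish and $O$ is the mod 2 boundary of a set of triangles of $F$.

The first condition is necessary for a flattening to exist, since $l_0+l_1+l_2=0$. By (1), the second says exactly that $(h_f,k_f)\in G$.

### The tensor

Let $\zeta=e^{2\pi i/N}$, with exponents read in $\mathbb Z/N$, where 2 is invertible. Write $\doteq$ for equality up to an overall $2N$-th root of unity. For $N>1$ put
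$$w_j'=e^{(\log w_j)/N}\zeta^{(f_j-\epsilon c_j)/2}=(-1)^{f_j}e^{l_j/N}\zeta^{-\epsilon c_j/2},\qquad u=w_0',\quad v=1/w_1'.\tag{2}$$
Then $u^N+v^N=1$. Define $N$-periodic functions $\varphi=\varphi^+$ and $\varphi^-$ by
$$\varphi(n)=\eta(u)\prod_{j=1}^n\frac v{1-u\zeta^j},\qquad \varphi^-(n)=\frac{v^{N-1}}{N\varphi(n-1)},\qquad \eta(u)^N=\prod_{j=1}^{N-1}\Big(\frac{1-u\zeta^{-j}}{1-\zeta^{-j}}\Big)^j.$$
Since $\eta(\zeta u)^N=\eta(u)^Nv^N/(1-u\zeta)^N$, we have, up to an $N$-th root of unity independent of $n$,
$$\varphi^\epsilon_{u\zeta^r,\,v\zeta^s}(n)=\zeta^{\epsilon sn}\varphi^\epsilon_{u,v}(n+r).\tag{3}$$

Give the face opposite vertex $i$ an index $x_i\in\mathbb Z/N$. The matrix dilogarithm is
$$R=(u^{-c_1}v^{-c_0})^{\frac{N-1}2}\cdot\delta(x_0+x_2-x_1)\,\zeta^{-\epsilon x_0(x_2-x_3)}\,\varphi^\epsilon(x_2-x_3).\tag{4}$$
We call the first factor the *prefactor* and the rest the *kernel*. The formula in [BB3] is (4) times $\zeta^{\epsilon(x_1^2+x_3^2-x_0^2-x_2^2)/2}$. That factor cancels across interior faces and is a fixed change of basis on the boundary.

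For $N=1$ put $R=\exp(\epsilon\mathcal R/\pi i)$, where $\mathrm{Ro}$ is the Rogers dilogarithm and
$$\mathcal R=\mathrm{Ro}(w_0)-\frac{\pi^2}6+\frac{\pi i}2\big(f_0\log(1-w_0)+f_1\log w_0\big).$$
This continues holomorphically in $(l_0,l_1)$ modulo $\pi^2$ [N2, Proposition 2.5].

Let $\mathcal H_N$ be the contraction of all the $R$ along interior faces, multiplied by $N^{-(v_\partial/2+v_I)}$. Here $v_\partial$ and $v_I$ count the boundary and interior vertices.

> **Theorem.** Let $\mathcal B$ be a bordism.
>
> 1. Distinguished triangulations and admissible $L$ exist. For admissible $L$, every Hamiltonian triangulation carries a flattening and a charge with arbitrarily prescribed weights $(h_f,k_f),(h_c,k_c)\in G$.
> 2. For every odd $N\ge1$, the tensor $\mathcal H_N$ of a distinguished triangulation so decorated depends, up to sign and an $N$-th root of unity, only on $\mathcal B$, $L$ and the weights.

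The normalized cohomological charges of [BB3] are the case where the two weights are equal. The statement makes the following conventions precise.

* The bundle is identified over $F$ with that of the marking, as is needed to compose bordisms. The section over $C$, which is the point $\infty$ in [BB3], is part of $\mathcal B$. The moves in the original proof also keep it fixed.
* The boundary logarithms $L$ may be any admissible ones. The principal values prescribed in [BB3] admit no flattening.
* Weights that vanish on $F$ are read as classes relative to $F$, and $\log\mu$ is subtracted to make $k_f$ integral.
* The charge sum is $0$ on all of $H$, as in [BB1, BB2]. The indices of the cusp triangles, which [BB3] leaves implicit, are kept free. One may contract them with any fixed tensor.

## 3. Flattenings and charges

A family $d$ of integer triples is *balanced* if $d_0+d_1+d_2=0$ on each tetrahedron, and *closed* if also $S_d=0$ on every edge. Any two charges differ by a closed $d$, and so do the functions $\epsilon f$ of any two flattenings. The parity and turning of $d$ define its weight $(h_d,k_d)\in G$, which is the difference of the two weights.

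The arguments of this section and the next apply equally to a triangulated ball or 3-sphere.

**Lemma 1.** *Let $D$ be an integer function on edges. If its vertex sums vanish and it is a boundary modulo 2, then $D=S_d$ for some balanced $d$.*

*Proof.* To the corner $i$ of a triangle $ijk$ attach the vector
$$\sigma_{ijk}=e_{ij}+e_{ik}-e_{jk}.$$
It reduces modulo 2 to the boundary of the triangle, and $\sigma_{ijk}+\sigma_{jik}=2e_{ij}$. So $D$ is an integer combination of such vectors.

The vector $\sigma_{ijk}$ has vertex sum $2$ at $i$ and $0$ elsewhere. Hence the coefficients of the corners at each vertex add up to zero. Vertex links are connected, so $D$ is a combination of differences
$$\sigma_{ijk}-\sigma_{ijl}=e_{ik}+e_{jl}-e_{il}-e_{jk}\tag{5}$$
within single tetrahedra. Each of these is $S_d$ for a balanced triple. ∎

**Existence of decorations.** Let $c^0=(0,0,1)$ on every tetrahedron, and coorient each triangle by its branching. As one goes around an edge, the coorientation reverses exactly where that edge occurs as $02$ or $13$. Thus
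$$S_{c^0}\equiv(\text{sum of all boundary edges})+\partial A\pmod 2,\tag{6}$$
where $A$ is the set of boundary triangles cooriented outwards.

Let $D$ be the required edge sums of a charge minus $S_{c^0}$. By (6) it is a boundary modulo 2. By Euler's formula its vertex sum at $v$ is
$$2\chi(\operatorname{link}v)-2\,\#\{\text{ends of edges of $H$ at }v\}.$$
This is zero on a Hamiltonian triangulation. Lemma 1 gives a charge $c^0+d$.

For flattenings, start with $f=(0,0,\pm1)$, the sign chosen so that $l_0+l_1+l_2=0$. Extend $L$ by zero and put $D=(L-S_{\epsilon l})/\pi i$. Its vertex sums are those of $L/\pi i$, and $D\equiv O+\partial A$ by (6). So Lemma 1 gives a flattening whenever $L$ is admissible.

To find an admissible $L$, start with any logarithms of $-W$. Then $D$ is a cycle modulo 2, so the vertex sums of $L$ lie in $2\pi i\mathbb Z$. Cancel them at the cusps by changing one logarithm at each. Then cancel them on $F$ by adding multiples of $\pi i\sigma_{ijk}$ for triangles $ijk$ of $F$.

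**Lemma 2.** *(a) Every element of $G$ is the weight of a closed $d$.*

*(b) If $d$ is closed and $k_d=0$, there is an integer function $b$ on edges, zero on $\partial Z$, such that on every tetrahedron*
$$2\epsilon d_0=b_{12}+b_{03}-b_{02}-b_{13},\qquad 2\epsilon d_1=b_{02}+b_{13}-b_{01}-b_{23}.\tag{7}$$
*If also $h_d=0$, then $b$ can be chosen even.*

*Proof.* Truncate all vertices, so that each triangle becomes a hexagon with three short and three long sides. Let $ijk$ denote the corner of the hexagon $\{i,j,k\}$ that lies near $i$ on the edge $ij$. For numbers $\psi$ on these corners, consider the equations
$$\begin{aligned}
\psi_{ijk}-\psi_{ikj}&=\kappa(ij\to ik),&&\text{(A)}\\
\psi_{ijk}+\psi_{jik}&=b_{ij},&&\text{(B)}\\
\psi_{ijl}-\psi_{ijk}&=d_{ij}\quad\text{for positively oriented }ijkl.&&\text{(C)}
\end{aligned}$$

(a) Given $(h,k)\in G$, represent $k$ by a relative integer cocycle $\kappa$ on the short sides, zero away from the cusps. Since $h$ restricts to $k$, there are integers $b$ on the long sides, zero on $\partial Z$, such that $(\kappa,b)$ modulo 2 is a cocycle representing $h$.

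On each hexagon, (A) and (B) have a unique solution, in which $2\psi$ is a signed sum of the six side values. It is integral by the cocycle condition, and zero on $\partial Z$. Define $d$ by (C).

By (B), $d_{ij}=d_{ji}$. Since $\kappa$ is a cocycle, the three values of $d$ at each vertex of a tetrahedron sum to zero. This forces opposite edges to have equal values, so $d$ is balanced. Summing (C) around an edge gives $S_d=0$. Summing it along a path and using (A) and (B) gives $k_d=k$ and $h_d=h$.

(b) The turning of $d$ vanishes on loops and proper arcs in every vertex link. For cusps this is the hypothesis, and the other links are spheres and discs. So we can solve (C) and (A) with $\kappa=0$ and with $\psi=0$ on $\partial Z$.

Equation (C) at the two ends of an edge shows that the left side of (B) is the same for all triangles around that edge. Call it $b$. Then $2\psi_{ijk}=b_{ij}+b_{ik}-b_{jk}$, and (C) becomes (7).

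As in (a), $b$ modulo 2 represents $h_d$. If $h_d=0$, then $b_{ij}\equiv s_i+s_j$ for integers $s$ on the vertices, zero on $\partial Z$. Subtracting $s_i+s_j$ makes $b$ even and preserves (7). ∎

This proves part 1 of the theorem, except for the existence of a distinguished triangulation.

## 4. Changing the decoration

For a family $g$ of integer triples put
$$J(g)=\prod_{\text{tetrahedra}}w_0^{g_1}w_1^{-g_0}.$$
For $N>1$, the $2N$-th power of the product of all prefactors is $J(c)^{1-N}$. For $N=1$, adding $d$ to $\epsilon f$ multiplies $\mathcal H_1^2$ by $J(d)$.

Define $\widetilde W$ like $W$, with $-w_2$ in place of $w_2$. By (6), $\widetilde W=1$ on interior edges. Substituting (7) and using $w_0w_1(-w_2)=1$ gives
$$J(d)^2=\prod_e\widetilde W(e)^{-b_e},\qquad\text{and}\qquad J(d)=\prod_e\widetilde W(e)^{-b_e/2}\ \text{ if $b$ is even}.\tag{8}$$
So for closed $d$ we have $J(d)^2=1$ if $k_d=0$, and $J(d)=1$ if also $h_d=0$.

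**Lemma 3.** *On a fixed Hamiltonian triangulation with fixed $L$, the tensor $\mathcal H_N$ depends up to $\doteq$ only on the weights.*

*Proof.* Formula (8) settles the case $N=1$. It also handles the prefactors for $N>1$, since $N-1$ is even. It remains to compare the kernels.

Apply Lemma 2(b) to the changes in $\epsilon f$ and in $c$, obtaining $b^f$ and $b^c$. Put $a=(b^f-b^c)/4$ in $\mathbb Z/N$. By (2), the pair $(u,v)$ changes to $(u\zeta^r,v\zeta^s)$ with
$$r=a_{12}+a_{03}-a_{02}-a_{13},\qquad s=a_{01}+a_{23}-a_{02}-a_{13}.$$
For each triangle with ordered vertices $i<j<k$ and index $x$, put
$$p=a_{ik}-a_{jk},\qquad q=a_{ij}-a_{ik},\qquad y=x+p.$$
On the four faces of a tetrahedron,
$$p_0+p_2=p_1,\qquad p_2-p_3=r=q_0-q_1,\qquad s+p_0=q_3=q_2-q_1.$$
By these identities and (3), the new kernel at $x$ equals, up to $\doteq$, the old kernel at $y$ times
$$\zeta^{\epsilon(q_0y_0-q_1y_1+q_2y_2-q_3y_3)}.$$
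These phases cancel across interior faces, and $p=q=0$ on boundary faces. Summing over $y$ instead of $x$ proves the lemma. ∎

For $N>1$ we did not use $h_f$ or $h_c$, so $\mathcal H_N$ does not depend on them up to $\doteq$. Compare [BB5] for reduced state sums.

## 5. Local moves

We use three moves between labelled triangulations, and their inverses. Surviving vertices and edges keep their points and directions.

* The *2–3 move*. Its new edge is not in $H$.
* The *lune move* opens two triangles adjacent along an edge $e$ and inserts two tetrahedra glued along two faces. It splits $e$ in two. If $e\subset H$, one copy stays in $H$.
* The *bubble move* opens a triangle $pqr$ and inserts two tetrahedra $ypqr$ glued along their faces at a new vertex $y$. In an *$H$-bubble*, $pq\subset H$ and $H$ is rerouted along $pyq$. In a *free bubble*, $H$ is unchanged.

Write $T\sim T'$ for the equivalence generated by 2–3 moves, lune moves and $H$-bubbles. It preserves the set of free vertices.

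For $j\in\{0,1,2\}$, the *$j$-inverse* of a decorated tetrahedron has the same ordered vertices and flattening and the opposite sign. Its charge $c'$ is defined by $c_j+c_j'=2$ and $c_i+c_i'=0$ for $i\ne j$.

**Lemma 4.** *Contracting a tetrahedron with its $j$-inverse along the two faces at an edge of type $j$ gives the identity, up to $\doteq$.*

*Proof.* This is clear for $N=1$. Let $N>1$, and let $(u,v)$ belong to the positive tetrahedron. For $j=0,1,2$ respectively, the negative one has parameters $(\zeta u,v)$, $(u,v/\zeta)$, $(u,v)$, and the two prefactors multiply to $v^{1-N}$, $u^{1-N}$, $1$, up to $\doteq$. A one-sided inverse of a square matrix is two-sided, so one edge of each type suffices.

For $j=0$, sum over $x_2,x_3$. By (3), the two functions $\varphi^\pm$ multiply to the constant $v^{N-1}/N$. The sum over $x_3$ then gives $v^{N-1}\delta(x_0-x_0')\delta(x_1-x_1')$.

For $j=1$ sum over $x_0,x_3$, and for $j=2$ sum over $x_1,x_3$. Put $m=x_2-x_2'$, with $0\le m<N$. In view of the Kronecker symbols, the two claims reduce to
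$$\sum_n\zeta^{n}\varphi(n+m)\varphi^-(n)=u^{N-1}\delta(m),\qquad \sum_n\zeta^{mn}\varphi(n+m)\varphi^-(n)=\delta(m).$$
Both follow by reading off a coefficient of
$$\varphi(n+m)\varphi^-(n)=\frac{v^m}N\prod_{i=m+1}^{N-1}(1-u\zeta^{n+i}),$$
which is a polynomial of degree $N-1-m$ in $\zeta^n$. ∎

**Lemma 5.** *For $N>1$ and $z^N=1$, let $\Psi(z)=\sum_{n=0}^{N-1}\varphi(n)\zeta^{n^2/2}z^n$. Then $\prod_{z^N=1}\Psi(z)=1$.*

*Proof.* The product is unchanged by $v\mapsto\zeta v$. It is therefore a rational function of $u$, finite when $u^N\ne1$.

The recurrence $(1-u\zeta^n)\varphi(n)=v\varphi(n-1)$ gives
$$\Psi(z)=(u+\zeta^{1/2}vz)\Psi(\zeta z).$$
So if one value of $\Psi$ vanishes, they all do. This is impossible when $u^N\ne1$, since then $\varphi(0)\neq0$.

By (3), the product is unchanged by $u\mapsto\zeta u$. It equals $1$ at $(u,v)=(1,0)$. Thus it has no zeros or poles in $\mathbb C$, and it is the constant $1$. ∎

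A *transit* is a 2–3 move with decorations on both sides such that $S_{\epsilon l}$ and $S_c$ agree on the nine common edges, and equal $0$ and $2$ on the new edge.

**Lemma 6.** *The two sides of a transit have the same tensor, up to $\doteq$.*

*Proof.* The branching orders the five vertices $0,\dots,4$. Let $\Delta_i$ omit vertex $i$. First suppose that the move replaces $\Delta_1,\Delta_3$ by $\Delta_0,\Delta_2,\Delta_4$, and that all five are positive. Reversing one side and gluing it to the other gives the sphere $\partial\Delta^4$.

*The case $N=1$.* By (8), the product of the $R^2$ over this sphere does not depend on the flattening. It is therefore a holomorphic function of the five distinct points $\xi_i$. For real increasing points take $f=(0,0,-1)$, so that $\mathcal R=-\mathrm{Ro}(1-w_0)$. The product is then $1$ by Rogers' identity
$$\mathrm{Ro}(s)+\mathrm{Ro}(t)=\mathrm{Ro}(st)+\mathrm{Ro}\Big(\frac{s(1-t)}{1-st}\Big)+\mathrm{Ro}\Big(\frac{t(1-s)}{1-st}\Big),$$
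where $s,t\in(0,1)$ are the values of $1-w_0$ on $\Delta_1,\Delta_3$. Hence it is identically $1$.

*The prefactors for $N>1$.* The charge $c^0$ satisfies the transit conditions, and $J(c^0)=1$. So $c-c^0$ on one side and $c^0-c$ on the other form a closed $d$ on the sphere. By (8), $J(d)^2=1$, and the prefactors agree.

*The kernels.* Let $u_i,v_i,\varphi_i,\Psi_i$ belong to $\Delta_i$. By (2), a transit preserves the product of the $w'$ at each common edge. The edges $34,01,04,23,12$ give
$$u_1=u_0u_2,\quad u_3=u_2u_4,\quad v_2=v_1v_3,\quad v_0=u_4v_1,\quad v_4=u_0v_3.\tag{9}$$
Index the faces by their vertices, and put
$$p=x_{124}+x_{014}-x_{023},\qquad q=x_{014}-x_{012},\qquad n=x_{014}-x_{013}.$$
Both sides contain the factor $\delta(x_{234}+x_{124}+x_{014}-x_{034})\,\zeta^{-px_{234}-qx_{124}}$. After removing it, we must prove
$$\Phi(p,q):=\sum_n\zeta^{(p-n)(q-n)}\varphi_0(p-n)\varphi_2(n)\varphi_4(q-n)\ \doteq\ \varphi_1(p)\varphi_3(q).$$

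Let $t_n$ and $t_n'$ be the summands of $\Phi(p,q)$ and $\Phi(p-1,q)$. The recurrence for $\varphi$ and (9) give
$$v_1u_4\zeta^{q-n}\,t_n'=(1-u_0\zeta^{p-n})\,t_n,\qquad v_1(1-u_4\zeta^{q-n+1})\,t'_{n-1}=(u_0\zeta^{p-n}-u_1\zeta^p)\,t_n.$$
Adding these and summing over $n$ yields
$$v_1\Phi(p-1,q)=(1-u_1\zeta^p)\Phi(p,q),$$
which is the recurrence for $\varphi_1$. Symmetrically, $\Phi$ satisfies the recurrence for $\varphi_3$ in $q$. So $\Phi(p,q)=\nu\,\varphi_1(p)\varphi_3(q)$ for a constant $\nu$.

Let $U,V$ be the $N\times N$ clock and shift matrices, with $UV=\zeta VU$. Comparing coefficients of $U^pV^q$ turns this equality into
$$\Psi_0(U)\,\Psi_2(\zeta^{-1/2}UV)\,\Psi_4(V)=\nu\,\Psi_3(V)\,\Psi_1(U).$$
Each of $U$, $V$, $\zeta^{-1/2}UV$ has the $N$-th roots of unity as simple eigenvalues. By Lemma 5 all five factors have determinant $1$, so $\nu^N=1$.

*The other branchings.* A move has a type $(A,o)$. Here $A$ is the pair of indices on the side with two tetrahedra, and $\Delta_i$ has sign $o(-1)^i$ for $i\in A$.

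Choose a tetrahedron $\Delta$ on the other side, and let $A'$ index the remaining two. Two faces of $\Delta$ lie on the boundary of the bipyramid. On both sides of the move, glue the corresponding inverse of $\Delta$ to these two faces. On the side containing $\Delta$, the pair cancels by Lemma 4. What remains is a transit of type $(A',-o)$, since the pair's log-branches cancel and its charges add to $2$ on the two relevant opposite edges and to $0$ elsewhere.

The glued tensor is invertible, so the lemma for $(A',-o)$ implies it for $(A,o)$. The disjointness graph on pairs in a five-element set is the Petersen graph. It is connected and has an odd cycle, so all twenty types follow from one. ∎

**Proposition 7.** *Equivalent Hamiltonian triangulations with the same admissible $L$ and the same weights have the same $\mathcal H_N$, up to $\doteq$.*

*Proof.* Consider one move, in the direction that adds tetrahedra. By §3 we can decorate the smaller triangulation with the given weights. By Lemma 3, it suffices to find one decoration of the larger with the same weights and tensor.

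For a 2–3 move, decorate each of the three new tetrahedra arbitrarily. The errors in their edge sums $S_c$ and $S_{\epsilon l}/\pi i$ are integral and have zero vertex sums. They are therefore cycles modulo 2, and so boundaries in the bipyramid. Lemma 1 corrects the decoration to a transit. The weights are preserved by (1), and the tensor by Lemma 6.

For a lune move, decorate one new tetrahedron so that its copy of $e$ has the required sums. Let the other be its inverse for that edge. The other copy of $e$ then also has the required sums, and Lemma 4 applies.

For an $H$-bubble, use a pair that is inverse for the edges $pq,yr$. The charge sum at $pq$ rises by $2$, and those at $yp,yq,yr$ are $0,0,2$, as required. Contracting the two faces at $yr$ gives the identity. Contracting the third face gives a factor $N$, which the normalization cancels.

In the last two cases, a path through an opened triangle can cross the inserted pair by pivoting about an edge where the two decorations cancel. So the weights are unchanged. ∎

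## 6. Connecting the triangulations

We work in the dual polyhedron $P$. Its *regions*, *sheets* and *triple lines* are dual to vertices, edges and triangles. The link $H$ crosses the sheets dual to its edges. A lune move pushes a region across a sheet, along an arc that joins two triple lines and misses $H$.

Every vertex that we introduce will be *new*, in the following sense:

* it is interior and has no loop edge;
* its point $\xi$ lies in a holonomy orbit used by no other vertex, which is possible because orbits are countable;
* it has its own real height, and edges point from new vertices to old ones and from lower new vertices to higher ones.

All free vertices will be new. Each edge or triangle created below is a copy of an existing one or contains a new vertex. So the branching and the condition on the points $\xi$ extend automatically.

**Sweeping a region.** The region $B$ of an interior non-cusp vertex without loops is an embedded closed ball. The triple lines form a connected trivalent graph on $\partial B$. Given two points $a,a'$ on its edges, sweep $B$ from $a$ to $a'$ by a generic family of parallel discs. Arrange that no vertex of the graph is a local extremum.

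Each disc meets the graph, because the graph is connected. So adding a generic disc of the family to $P$ gives the dual of a triangulation. As the disc moves, this triangulation changes by a lune move at each tangency with the graph and by a 2–3 move at each vertex.

**Lemma 8.** *Let $y$ be an interior vertex on $H$ without loops. Replacing its point and edge directions by those of a new vertex $y'$ preserves the class under $\sim$.*

*Proof.* Make an $H$-bubble $y'$ where $H$ enters the region of $y$. Sweep the sheet between $y'$ and $y$ through the region, keeping it transverse to $H$, to where $H$ leaves. Now $y$ is an $H$-bubble. Remove it. ∎

Let $x$ be a free vertex of $T$, with region $B_x$. A *finger* is a generic embedded path $\gamma\subset P$ from $\partial B_x$ to a point of $H$, otherwise disjoint from $B_x\cup H\cup\partial Z$. Fingers exist because $P$ is connected and has no local cut points.

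Enlarge $B_x$ by a thin tube around $\gamma$, and call the result $T_\gamma$. This is one lune move for each triple line crossed, followed by pushing the tip over $H$. The last step reroutes an edge $pq$ of $H$ across a triangle, along $pxq$. The edges $px$ and $xq$ are distinct, since the two ends of $pq$ have different points. No loop at $x$ is created, and $x$ now lies on $H$.

**Lemma 9.** *The class $\alpha_x[T]=[T_\gamma]$ depends only on $x$ and the class $[T]$. Moreover $\alpha_x\alpha_y=\alpha_y\alpha_x$.*

*Proof.* We first show that $T_\gamma\sim T_{\gamma'}$ for any two fingers from $x$.

*Disjoint fingers.* By lune moves, push $B_x$ along both until the tips are next to $H$. It remains to compare pushing one tip over $H$ with pushing the other.

Push both. The enlarged region meets $H$ in two short arcs, near points $a,a'$ of triple lines. Cut it by a disc separating these arcs. Label the side of $a$ by $x$, and the other side by a new vertex $y$.

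When the disc is near $a'$, the region $y$ is an $H$-bubble, and removing it leaves only the first tip pushed over. When the disc is near $a$, the region $x$ is an $H$-bubble, and removing it leaves only the second tip pushed over, with $y$ in place of $x$. Sweeping the disc and applying Lemma 8 proves the claim.

*Fingers that meet only at their end on $H$.* Start from another point of $H\cap P$, which exists because $H$ has at least three components. Walk in $P$ until about to meet $B_x\cup\gamma\cup\gamma'$. If necessary, continue alongside the finger back to $B_x$. This gives a finger disjoint from both.

*General fingers.* Make the crossings transverse and induct on their number. Follow $\gamma$ to the crossing that comes last along $\gamma'$, and then follow $\gamma'$. A small push-off of this path is a finger that does not cross $\gamma$ and has fewer crossings with $\gamma'$.

Next, each move generating $\sim$ takes place in a ball $U$ that meets at most one component of $H$ and contains no free region. The graph $P\cap\partial U$ is connected, so $P\setminus U$ is connected. Hence some finger misses $U$. Pushing along it commutes with the move, so $\alpha_x$ is well defined on classes.

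Finally, push $x$ until its tip is next to $H$. Its last step takes place in a ball $U$ of the same kind. A finger from $y$ that misses $U$ shows that $\alpha_x$ and $\alpha_y$ commute. ∎

Let $\alpha(T)$ be the class obtained by absorbing all free vertices. It is a class of Hamiltonian triangulations, and $\alpha(T)=[T]$ if $T$ is Hamiltonian. By Lemma 8, it does not change when an interior non-cusp vertex without loops is replaced by a new one.

**Lemma 10.** *The class $\alpha(T)$ is unchanged by a stellar subdivision, with a new vertex, at a simplex that is not in $\partial Z$ and occurs at most once in each tetrahedron.*

*Proof.* First consider a free bubble $y$. Absorbing $y$ produces a tube around a path from a triple line to $H$. The same tube can be grown from its other end, by an $H$-bubble and lune moves. So free bubbles preserve $\alpha$.

Starring a tetrahedron is a free bubble on one of its faces followed by one 2–3 move. Starring a triangle is a free bubble on it followed by two.

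To star an edge $e$ of valence $n$, make a bubble on an adjacent triangle. Use an $H$-bubble if $e\subset H$ and a free bubble otherwise. Perform $n-1$ successive 2–3 moves around $e$. The edge $e$ now has valence three, and a 3–2 move removes it. ∎

We use the following classical result.

> **Relative Alexander theorem** ([TV, §3.2]; also stated in [Am, Theorem 2.4]). Let $M$ be a compact polyhedron of pure dimension and $Q$ a subpolyhedron. Two simplicial triangulations of $M$ that agree on $Q$ are related by stellar subdivisions and their inverses that do not change the triangulation of $Q$.

**Proof of part 2.** Let $T,T'$ be distinguished. After an isotopy, their underlying triangulations agree on a collar of $F$.

In each, star all positive-dimensional simplices of $X$ not contained in $F$, in order of decreasing dimension, and then do so a second time. Extend all subdivisions to $Z$ by coning. Lemma 10 applies at every step.

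The tetrahedra of $X$ that meet $F$ are the same in both results. The others form simplicial triangulations of one polyhedron $M$. Star edges of $H$ in $M$ until the two triangulations also agree on $H$. No vertex of $M$ has a loop, so we may make them all new, with matching choices on the common part.

Apply Alexander's theorem, with $Q$ the union of $H\cap M$ and the frontier of $M$ in $X$. Its moves extend by coning to moves as in Lemma 10. Every edge they create, in either direction, has a new end and is not a loop. So all the intermediate triangulations are labelled, and
$$[T]=\alpha(T)=\alpha(T')=[T'].$$
Since $\sim$ creates no free vertices, $T$ and $T'$ are connected through Hamiltonian triangulations. Proposition 7 finishes the proof. ∎

**End of the proof of part 1.** Take the standard collar of [BB3]. Its inner vertices carry the point $a$ in the frames of the marking, and any small $a\neq0$ gives different points at the ends of every edge. Triangulate the rest of $C$ by doubled bands with at least two quadrilaterals each, and give the added vertices generic points.

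Extend this triangulation over the complement $X_0$ of the collar in $X$, with $\lambda''\cap X_0$ as a subcomplex. Subdivide relative to $\partial X_0$, so that every interior edge has an interior end and is not a loop. Make the interior vertices new. Then absorb the free ones along fingers in the interior of $X_0$ that end on $\lambda''$. This leaves the collar and $C$ unchanged.

At each vertex outside the collar, choose a generic frame in which $\xi=0$ and, on $C$, the section is $\infty$. The transition maps form an idealizable cocycle that is Borel-valued on $C$. The triangulation is therefore distinguished. ∎

## 7. Why the repairs are needed

This section is not used in the proof.

**Boundary logarithms.** In [BB3], $L$ is the principal logarithm of $W$. The boundary vertices called $v''$ there have valence five. The link of such a vertex is a disc with five boundary sides, so it has an odd number of triangles. Since $w_0w_1w_2=-1$, the product of $W$ over the five boundary edges is $-1$. No logarithms of these five numbers sum to zero, so no flattening exists. The theorem covers every $L$ for which a flattening with weight in $G$ does exist.

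**Relative weights.** Let $\Sigma$ be a component of $\partial Y$. Solve (A)–(C) with $\kappa=0$, with $b=2$ on the edges of $\Sigma$ (including those ending at cusps), and with $b=0$ elsewhere. This gives a closed $d_\Sigma$ whose weight is the coboundary of the indicator function of $\Sigma$. These weights generate the kernel of the passage from $G$ to absolute classes. By (8),
$$J(d_\Sigma)=\tau_\Sigma^{-1},\qquad \tau_\Sigma=\prod_{e\subset\Sigma}\widetilde W(e).$$

If some $\tau_\Sigma\neq1$, the statement with absolute classes fails already for $N=1$. This happens, for instance, if $\Sigma$ has one puncture with generic multiplier $\mu$, since then $\tau_\Sigma^2=\pm\mu^{\pm1}$.

If every $\tau_\Sigma=1$, the proof of Lemma 3 applies to the $d_\Sigma$ as well, because $p=q=0$ on any face where $a$ is constant. So the statement with absolute classes follows for every bordism for which it is true.

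**The section.** Suppose the holonomy of a torus in $C$ has two fixed points, and a curve $\gamma$ on it has multiplier $\mu$ with $\mu^4\ne1$. Choose a triangulation with generic points, so that it is labelled for both sections.

Summing the triples (5) along $\gamma$ gives a closed $d$, and $J(d)$ telescopes to $\pm\mu$ for one section and to $\pm\mu^{-1}$ for the other. Adding $d$ to $\epsilon f$ and to $c$ changes the weights in the same way for both sections. It multiplies $\mathcal H_1^4$ by $\mu^2$ for one and by $\mu^{-2}$ for the other. So the section cannot be omitted from the statement.
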